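\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{reSeparation}{Lemma~\ref{separation}}
\newtheorem*{reShrinking}{Lemma~\ref{shrinking}}
\newtheorem*{reRealization}{Theorem~\ref{realization}}
\newtheorem*{reMany}{Theorem~\ref{many}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SK}{\mathcal{S}_K}
\newcommand{\TK}{\mathcal{T}_K}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title[A short proof of the Realization Theorem]{Dehn filling and the knot group:\\ A short proof of the Realization Theorem}
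\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a hyperbolic knot in $S^3$ and $\cR$ a finite set of slopes that includes every Seifert surgery slope of $K$. We show that some element of the commutator subgroup of the knot group is killed by the Dehn fillings along the slopes in $\cR$, and by no other non-trivial Dehn filling. Ito, Motegi and Teragaito proved this under an additional hypothesis on reducing surgeries. Our proof replaces their estimates of stable commutator length by the observation that a filling which kills $a^mb$ also kills $[a,b]$. We also obtain infinitely many such elements, distinct up to conjugation and taking powers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Dehn's construction \cite{Dehn} produces closed $3$--manifolds from a knot $K\subset S^3$ by attaching a solid torus to the knot exterior $E(K)$. Write $G=G(K)=\pi_1(E(K))$, with base point on $\partial E(K)$, and let $\mu,\lambda\in G$ be a meridian and a preferred longitude. For $r=p/q\in\Q$ in lowest terms, $K(r)$ denotes the filled manifold in which $\mu^p\lambda^q$ bounds a meridian disk of the solid torus. Inclusion induces an epimorphism
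\[
p_r\colon G\to\pi_1(K(r)),
\]
whose kernel $\ncl{r}$ is the normal closure of $\mu^p\lambda^q$. We call $r$ a \emph{hyperbolic}, \emph{Seifert} or \emph{reducing surgery slope} when $K(r)$ is hyperbolic, Seifert fibered or reducible, respectively.

\begin{definition}
For $g\in G$, put
\[
\SK(g)=\{r\in\Q\mid p_r(g)=1\},\qquad
\TK(g)=\{r\in\Q\mid p_r(g)\text{ has finite order}\}.
\]
In particular $\SK(g)\subset\TK(g)$.
\end{definition}

Suppose that $K$ is hyperbolic. Then $\SK(g)$ is finite for $g\ne1$ \cite{GM,IchMT,Osin}, and each finite set of slopes is contained in $\SK(g)$ for some $g\neq1$ \cite{IMT0}. This led Ito, Motegi and Teragaito \cite{IMT1} to the following question.

\begin{question}
Which finite subsets of $\Q$ have the form $\SK(g)$, and for how many elements $g$?
\end{question}

Some restriction is needed. For the $(-2,3,7)$--pretzel knot one has $\ncl{18/5}\subset\ncl{18}$ \cite[Example~6.2]{IMT0}, so the set $\{18/5\}$ does not occur. The Realization Theorem of \cite{IMT1} states that a finite set $\cR$ equals $\SK(g)$ for some $g\in[G,G]$, provided that $\Q-\cR$ contains no Seifert surgery slope and at most one reducing surgery slope.

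The proof in \cite{IMT1} controls infinitely many fillings at once through stable commutator length and Calegari's length inequality \cite{Cal}. It also calls on Property P, Gabai's work on $0$--surgery, the fiberedness of knots with finite surgeries, and bounds on the numbers of finite and reducing surgeries. Stable commutator length is used again in the sequel \cite{IMT2}; see \cite{IMTsurvey} for a survey. The proof given here needs none of these results.

\subsection{Results}

We prove the Realization Theorem without the hypothesis on reducing surgery slopes.

\begin{theorem}[Realization Theorem]
\label{realization}
Suppose that $K$ is a hyperbolic knot and that $\cR\subset\Q$ is a finite, possibly empty, set containing every Seifert surgery slope of $K$. Then $\cR=\SK(g)$ for some $g\in[G,G]$.
\end{theorem}

Call two non-trivial elements \emph{commensurable} if a non-zero power of one is conjugate to a non-zero power of the other. The same method gives the next result. It strengthens \cite[Theorem~1.10]{IMT1}, where $g$ is a non-peripheral element of $[G,G]$ and every $\pi_1(K(r))$ is assumed to be torsion free.

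\begin{theorem}
\label{many}
Suppose that $K$ is a hyperbolic knot and $1\ne g\in G$. Then the normal closure of $g$ contains elements $\alpha_1,\alpha_2,\dots$ such that $\SK(\alpha_i)=\SK(g)$ for all $i$, and no two of $g,\alpha_1,\alpha_2,\dots$ are commensurable.
\end{theorem}

A peripheral element of $[G,G]$ is conjugate to a power of $\lambda$, so any two non-trivial ones are commensurable. The two theorems therefore combine as follows.

\begin{corollary}
The set $\cR$ in Theorem~\ref{realization} is realized by infinitely many pairwise incommensurable, non-peripheral elements of $[G,G]$.
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{sec:elementary} records two well-known properties of hyperbolic knot groups. In Section~\ref{sec:core} we show that, in a filling which is not Seifert fibered, the normal closure of a non-zero power of the core is never nilpotent. These sections contain all the substantial external input: Thurston's hyperbolic Dehn surgery theorem, the Geometrization Theorem, and the description of centralizers in $3$--manifold groups.

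As in \cite{IMT1}, the proof then has a separation step and a shrinking step. They are carried out in Sections~\ref{sec:separation} and~\ref{sec:shrinking}.

\begin{lemma}[Separation Lemma]
\label{separation}
Let $K$ be a knot and let $\cR\subset\cF$ be finite subsets of $\Q$, with no Seifert surgery slope in $\cF-\cR$. Then $\cF\cap\SK(b)=\cR$ for some $b\in[G,G]$.
\end{lemma}

\begin{lemma}[Shrinking Lemma]
\label{shrinking}
Let $K$ be a hyperbolic knot. If $a,b\in G$ do not commute, then $\SK(a^{k!}b)=\TK(a)\cap\SK(b)$ for all sufficiently large integers $k$.
\end{lemma}

Theorem~\ref{realization} follows in Section~\ref{sec:realization} by taking $\cF=\TK(a)$. Theorem~\ref{many} is proved in Section~\ref{sec:many}.

Lemma~\ref{separation} is due to \cite{IMT1} for hyperbolic knots and to \cite{IMTsurvey} for non-torus knots, and Lemma~\ref{shrinking} is a variant of the lemma of the same name in \cite{IMT1}. We use no result of these papers, but several ideas come from \cite{IMT1}: words of the form $a^mb$, commutators with slope elements, the appeal to centralizers, and the use of normal generation by one element to handle free products. Intersecting normal subgroups by means of commutators is an old device (see for instance \cite{Bau}), and the product in Section~\ref{sec:separation} imitates the usual proof of the Chinese remainder theorem.

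The two new points are the proof of Lemma~\ref{shrinking}, in which the single commutator $[a,b]$ disposes of all but finitely many slopes, and the reduction of Lemma~\ref{separation} to the non-nilpotence of one normal subgroup for each slope. The latter replaces the double induction of \cite{IMT1} and the separate treatment of $\cR=\emptyset$ on which that induction rests.

\section{Elementary properties of hyperbolic knot groups}
\label{sec:elementary}

In this section $K$ is a hyperbolic knot and $\rho\colon G\to\mathrm{PSL}(2,\mathbb{C})$ is its holonomy representation, which is discrete and faithful. We use the hyperbolic Dehn surgery theorem in the following form; see \cite[Theorem~5.8.2]{Th} and its proof, or \cite[Sections~E.5--E.6]{BP}.

\begin{theorem}[Thurston]
\label{thurston}
All but finitely many $s=p/q\in\Q$ are hyperbolic surgery slopes. The holonomy representations $\rho_s$ of the manifolds $K(s)$ can be chosen so that, for each $g\in G$, we have $\rho_s(p_s(g))\to\rho(g)$ as $|p|+|q|\to\infty$.
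\end{theorem}

\begin{lemma}
\label{finite}
If $g\ne1$, then $\TK(g)$ is finite, and hence so is $\SK(g)$.
\end{lemma}

\begin{proof}
Since $\rho(g)\ne1$, Theorem~\ref{thurston} shows that, for all but finitely many $s$, the manifold $K(s)$ is hyperbolic and $p_s(g)\ne1$. For these $s$ the group $\pi_1(K(s))$ is torsion free, so $p_s(g)$ has infinite order.
\end{proof}

\begin{lemma}
\label{normal}
Let $N$ be an intersection of finitely many non-trivial normal subgroups of $G$. Then $N\ne\{1\}$, and no non-trivial element of $G$ centralizes $N$.
\end{lemma}

\begin{proof}
Each non-trivial $x\in G$ has a fixed set $\mathrm{Fix}(x)\subset\partial\mathbb{H}^3$ of one or two points, and commuting non-trivial elements have the same fixed set. Suppose that $x\ne1$ centralizes a normal subgroup containing some $y\ne1$. Then $h\,\mathrm{Fix}(y)=\mathrm{Fix}(hyh^{-1})=\mathrm{Fix}(x)$ for every $h\in G$. So $G$ preserves $\mathrm{Fix}(y)$, which is impossible for a group of finite covolume.

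Thus every non-trivial normal subgroup has trivial centralizer. If $N_1$ and $N_2$ are two such subgroups, it follows that $\{1\}\ne[N_1,N_2]\subset N_1\cap N_2$. Induction completes the proof.
\end{proof}

\section{Normal closures of powers of the core}
\label{sec:core}

In this section $Y$ is a closed, connected, orientable $3$--manifold which is not Seifert fibered, and $Q=\pi_1(Y)$. The following theorem goes back to Jaco--Shalen and Johannson; see \cite[Theorem~1.1]{Fr} or \cite[Theorem~2.5.1]{AFW}.

\begin{theorem}
\label{centralizer}
If $Y$ is irreducible, then the centralizer of a non-trivial element of $Q$ is either cyclic or conjugate into the fundamental group of a torus or a Seifert piece of the JSJ decomposition of $Y$.
\end{theorem}

\begin{lemma}
\label{abelian}
Suppose that $Y$ is irreducible.
\begin{enumerate}
\item The group $Q$ is infinite and torsion free. A subgroup $H$ has finite index in $Q$ if and only if $H_3(H;\Z)\ne0$.
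\item A non-trivial abelian subgroup $Z$ of $Q$ is isomorphic to $\Z$ or $\Z^2$, and its centralizer $C$ has infinite index in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By geometrization, a closed $3$--manifold with finite fundamental group is Seifert fibered. So $Q$ is infinite. By the sphere theorem $Y$ is then aspherical, and hence $Q$ is torsion free. The cover of $Y$ corresponding to $H$ is an orientable $3$--manifold and a $K(H,1)$, and it is compact exactly when $H$ has finite index.

(2) Since $Y$ is not Seifert fibered, each Seifert piece has non-empty boundary. Such a piece is finitely covered by the product of a surface with boundary and a circle. By Theorem~\ref{centralizer}, some finite index subgroup $C_0$ of $C$ therefore embeds in $\Phi\times\Z$, with $\Phi$ a free group. Then $C_0$ has a $2$--dimensional classifying space, so $C_0$ and $C$ have infinite index by (1). Every abelian subgroup of $\Phi\times\Z$ embeds in $\Z^2$. This applies to $Z\cap C_0$, which has finite index in the torsion free abelian group $Z$. Hence $Z\cong\Z$ or $\Z^2$.
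\end{proof}

We will apply the next proposition to $Y=K(s)$, with $c$ the core of the filling solid torus.

\begin{proposition}
\label{nonnilpotent}
Suppose that $c$ normally generates $Q$. Then for every $d\ge1$ the normal closure $M$ of $c^d$ in $Q$ is not nilpotent.
\end{proposition}

\begin{proof}
Suppose that $M$ is nilpotent, and let $Z$ be its center. Then $Z$ is normal in $Q$, and it is non-trivial provided that $c^d\ne1$.

\smallskip
\noindent\textbf{Case 1.} $Y$ is reducible.

Since $S^2\times S^1$ is Seifert fibered, $Y$ is a non-trivial connected sum. By the Poincar\'e conjecture, $Q=A*B$ with $A$ and $B$ non-trivial. The group $Q$ acts on the Bass--Serre tree of this splitting, freely and transitively on the edges. Neither factor normally generates $Q$, so $c$ is not conjugate into a factor. Hence $c$, and with it $c^d$, translates along an axis $\Lambda$. In particular $Z\ne\{1\}$.

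A non-trivial $z\in Z$ commutes with $c^d$, so it preserves $\Lambda$ and its direction. As $z$ fixes no edge, it is a translation with axis $\Lambda$. For $y\in Q$, the element $yzy^{-1}\in Z$ has axis $y\Lambda$, so $y\Lambda=\Lambda$. Thus $\Lambda$ is the whole tree, and the valences $|A|$ and $|B|$ both equal $2$. Then $Q$ has abelianization $\Z_2\oplus\Z_2$. This is impossible, because a group normally generated by one element has cyclic abelianization.

\smallskip
\noindent\textbf{Case 2.} $Y$ is irreducible.

By Lemma~\ref{abelian}(1) we have $c^d\ne1$, so $Z\ne\{1\}$. Let $C$ be the centralizer of $Z$ in $Q$. It is a normal subgroup containing $M$, and conjugation embeds $Q/C$ in $\mathrm{Aut}(Z)$. By Lemma~\ref{abelian}(2) the group $Q/C$ is infinite, and so $Z\cong\Z^2$.

Since $\mathrm{GL}(2,\Z)$ is virtually torsion free, some $x\in Q$ acts on $Z$ by a matrix of infinite order. Replacing $x$ by $x^2$, we may assume that this matrix has determinant $1$. Then $\langle Z,x\rangle\cong\Z^2\rtimes\Z$ is the fundamental group of an orientable torus bundle over the circle, so it has finite index in $Q$ by Lemma~\ref{abelian}(1). Hence $Q/C$ has an infinite cyclic subgroup of finite index. Every such group maps onto $\Z$ or $\Z_2*\Z_2$ \cite[Theorem~5.12]{SW}, and thus onto $\Z$ or $\Z_2\oplus\Z_2$. However, the abelianization of $Q/C$ is generated by the image of $c$, and $c^d\in C$. It is therefore finite cyclic, a contradiction.
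\end{proof}

\section{Separation Lemma}
\label{sec:separation}

For a finite set $\cF\subset\Q$, consider the normal subgroup
\[
N(\cF)=[G,G]\cap\bigcap_{r\in\cF}\ncl{r},\qquad N(\emptyset)=[G,G].
\]

\begin{reSeparation}[Separation Lemma]
Let $K$ be a knot and let $\cR\subset\cF$ be finite subsets of $\Q$, with no Seifert surgery slope in $\cF-\cR$. Then $\cF\cap\SK(b)=\cR$ for some $b\in[G,G]$.
\end{reSeparation}

\begin{proof}
Fix $s\in\cF-\cR$ and write $\cF-\{s\}=\{r_1,\dots,r_n\}$, where $n\ge0$. Let $c\in\pi_1(K(s))$ be the class of the core of the filling solid torus. Since $\mu$ normally generates $G$ and $p_s(\mu)$ is a power of $c$, the element $c$ normally generates $\pi_1(K(s))$. A curve of slope $r_i$ maps to $c^{\pm d_i}$, where $d_i\ge1$ is the geometric intersection number of the distinct slopes $r_i$ and $s$. Put $d=d_1\cdots d_n$, with $d=1$ if $n=0$, and let $M$ be the normal closure of $c^d$. Then $M\subset p_s(\ncl{r_i})$ for every $i$.

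Define normal subgroups of $G$ by
\[
L_0=[G,G],\qquad L_i=[L_{i-1},\ncl{r_i}]\quad(1\le i\le n).
\]
Since $L_i\subset L_{i-1}\cap\ncl{r_i}$, we have $L_n\subset N(\cF-\{s\})$. Let $M_1=M$, $M_{j+1}=[M_j,M]$ be the lower central series of $M$. By induction, $p_s(L_i)\supset M_{i+2}$. Proposition~\ref{nonnilpotent} gives $M_{n+2}\ne\{1\}$, so there is an element
\[
b_s\in N(\cF-\{s\})\quad\text{with}\quad p_s(b_s)\ne1.
\]

Let $b$ be the product of the $b_s$ over all $s\in\cF-\cR$, in any order; the empty product is $1$. Every factor lies in $N(\cR)$, so $b\in[G,G]$ and $\cR\subset\SK(b)$. For $s\in\cF-\cR$, the map $p_s$ kills every factor except $b_s$, so $p_s(b)=p_s(b_s)\ne1$.
\end{proof}

\section{Shrinking Lemma}
\label{sec:shrinking}

\begin{reShrinking}[Shrinking Lemma]
Let $K$ be a hyperbolic knot. If $a,b\in G$ do not commute, then $\SK(a^{k!}b)=\TK(a)\cap\SK(b)$ for all sufficiently large integers $k$.
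\end{reShrinking}

\begin{proof}
If $p_s(a^mb)=1$, then $p_s(b)$ is a power of $p_s(a)$ and so commutes with it. Hence
\[
\SK(a^mb)\subset\SK([a,b])\qquad\text{for every }m\in\Z,
\]
including $m=0$. Both sides of the asserted equality thus lie in $\SK([a,b])$. This set does not depend on $k$, and it is finite by Lemma~\ref{finite}. It is therefore enough to show that each fixed slope $s$ belongs, for all large $k$, to both sides or to neither.

If $s\in\TK(a)$, then $p_s(a^{k!}b)=p_s(b)$ as soon as $k$ is at least the order of $p_s(a)$, and the claim follows. If $s\notin\TK(a)$, then the elements $p_s(a)^{k!}p_s(b)$ with $k\ge1$ are pairwise distinct. At most one of them is trivial, so for large $k$ the slope $s$ belongs to neither side.
\end{proof}

\section{Realization Property}
\label{sec:realization}

\begin{reRealization}[Realization Theorem]
Suppose that $K$ is a hyperbolic knot and that $\cR\subset\Q$ is a finite, possibly empty, set containing every Seifert surgery slope of $K$. Then $\cR=\SK(g)$ for some $g\in[G,G]$.
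\end{reRealization}

\begin{proof}
The subgroups $[G,G]$ and $\ncl{r}$ are non-trivial, because $G$ is non-abelian and $\partial E(K)$ is incompressible. By Lemma~\ref{normal} we may choose $1\ne a\in N(\cR)$. The set $\cF=\TK(a)$ contains $\cR$, and it is finite by Lemma~\ref{finite}. Lemma~\ref{separation} provides $b\in[G,G]$ with $\cF\cap\SK(b)=\cR$.

By Lemma~\ref{normal}, some $x\in N(\cF)$ does not commute with $a$. If $b$ commutes with $a$, replace it by $bx\in[G,G]$; this does not change $p_s(b)$ for any $s\in\cF$. Now $a$ and $b$ do not commute. By Lemma~\ref{shrinking}, for large $k$ the element $g=a^{k!}b\in[G,G]$ satisfies
\[
\SK(g)=\TK(a)\cap\SK(b)=\cR.\qedhere
\]
\end{proof}

\section{Elements $\alpha$ with $\SK(\alpha)=\SK(g)$}
\label{sec:many}

In \cite{IMT1}, an auxiliary hyperbolic filling serves to distinguish new elements from the powers of $g$. We use two such fillings and compare lengths in them.

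\begin{reMany}
Suppose that $K$ is a hyperbolic knot and $1\ne g\in G$. Then the normal closure of $g$ contains elements $\alpha_1,\alpha_2,\dots$ such that $\SK(\alpha_i)=\SK(g)$ for all $i$, and no two of $g,\alpha_1,\alpha_2,\dots$ are commensurable.
\end{reMany}

\begin{proof}
For a hyperbolic surgery slope $s$ and $x\in G$, let $\ell_s(x)$ be the translation length of $\rho_s(p_s(x))$. As $K(s)$ is closed, $\ell_s(x)>0$ whenever $p_s(x)\ne1$.

By Theorem~\ref{thurston} and Lemma~\ref{finite}, there is a hyperbolic surgery slope $t$ with $p_t(g)\ne1$. By Lemma~\ref{normal}, some $a\in\ncl{g}\cap\ncl{t}$ does not commute with $g$. Choose a hyperbolic surgery slope $u$ with $p_u(a)\ne1$, and conjugate $\rho_u$ so that
\[
\rho_u(p_u(a))=\pm\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad
\rho_u(p_u(g))=\pm\begin{pmatrix}v&*\\ *&w\end{pmatrix},\qquad |\zeta|\ne1.
\]
Since $\pi_1(K(u))$ has no element of order two, $v+w\ne0$. After interchanging the coordinates if necessary, $v\ne0$. After replacing $a$ by $a^{-1}$ if necessary, $|\zeta|>1$.

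Put $g_k=a^{k!}g\in\ncl{g}$. Since $a\in\ncl{g}$, we have $\SK(g)\subset\TK(a)$. Lemma~\ref{shrinking} then gives $\SK(g_k)=\SK(g)$ for all large $k$.

The trace $\pm(v\zeta^{k!}+w\zeta^{-k!})$ of $\rho_u(p_u(g_k))$ tends to infinity in absolute value, so $\ell_u(g_k)\to\infty$. On the other hand $p_t(a)=1$, so $\ell_t(g_k)=\ell_t(g)>0$. On $G-\ncl{t}$, the ratio $\ell_u/\ell_t$ is unchanged by conjugation and by taking non-zero powers, and it tends to infinity along $(g_k)$. Take for $(\alpha_i)$ a subsequence, starting at a large index, on which this ratio is strictly increasing and exceeds $\ell_u(g)/\ell_t(g)$.
\end{proof}

\end{document}
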